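\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Factorially many Heegaard splittings from high-distance knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq4$ we construct a closed 3-manifold of Heegaard genus $n$ with exactly $(2n)!/n!$ minimal genus Heegaard surfaces up to homeomorphism. Factorially many of them become isotopic after one stabilization. We also construct knots in $S^3$ for which the number of minimal tunnel systems, up to edge slides and homeomorphism, grows factorially with the tunnel number. The splittings are strongly irreducible. They are told apart by recovering a high-distance bridge sphere from each of them.
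\end{abstract}
\maketitle

\section{Introduction}

Waldhausen \cite{Wa} conjectured that a closed 3-manifold has finitely many Heegaard splittings of each genus. Up to isotopy this is false, because twisting along a torus can produce infinite families \cite{MoSa,BDT}. Up to homeomorphism it holds for irreducible manifolds, by Johannson \cite{Joh} and Li \cite{Li}. One can then ask how large this finite number can be, compared with the genus. Lustig and Moriah \cite{LM} found manifolds with exponentially many minimal genus splittings. Mossessian \cite{Mos} showed that the exterior of a high-distance $n$-bridge knot has at most $\binom{2n}{n}$, all made by adding annuli to the bridge sphere. He asked whether his construction extends to closed manifolds, and how to distinguish splittings which have a common stabilization of low genus.

The goal of this paper is to show that no exponential bound holds, either for closed manifolds or for knots in $S^3$. We know of no earlier family whose growth in the genus is faster than exponential. In the closed case we find all of the minimal genus splittings and decide which are homeomorphic, including many that are one stabilization apart.

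The starting point is a picture of Mossessian's surfaces. Join $2n$ points on the boundary of a disk by $n$ disjoint chords, which stand for the annuli, and put the knot in one of the $n+1$ regions. This can be done in $\binom{2n}{n}$ ways. We put a different exceptional fiber in \emph{every} region, which can be done in $(2n)!/n!$ ways.

Surfaces of this kind have appeared before. For $n=2$ they occur in Kobayashi's description of toroidal manifolds of genus two \cite{Ko1}. Schultens and Weidmann \cite{SW} combined bridge spheres with Seifert fibered spaces to make Heegaard genus drop under gluing. Morimoto \cite{Mor} and Kobayashi \cite{Ko2} combined bridge spheres with free tangle decompositions to make tunnel number drop. The new point here is that the Heegaard surface remembers how it was assembled (Theorem \ref{thm-rigid}). That the closed examples have no other minimal genus splittings follows from a theorem of Johnson, Minsky and Moriah \cite{JMM}.

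Two questions are not settled here. All of our examples contain essential tori, and we do not know whether hyperbolic manifolds can have more than exponentially many minimal genus splittings. We also do not decide whether splittings of genera $p$ and $q$ always have a common stabilization of genus $p+q$; see \cite{Jo}.

Section 2 contains the definitions and the main statements. In section 3 we construct the splittings, and in section 4 we recover the bridge sphere from them. Section 5 completes the classification for closed manifolds, section 6 treats common stabilizations, and section 7 constructs the knots.

\section{Preliminaries}

All 3-manifolds are compact and orientable. A \emph{Heegaard surface} divides a 3-manifold into two compression bodies. It is \emph{strongly irreducible} if every compressing disk on one side meets every compressing disk on the other. Two Heegaard surfaces are \emph{homeomorphic} if a self-homeomorphism of the 3-manifold takes one to the other. We allow this map to reverse orientation and to exchange the two sides.

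A \emph{tunnel system} for a knot is a collection of disjoint arcs in its exterior whose complement is a handlebody. A system of $t$ arcs determines a Heegaard surface of genus $t+1$ for the exterior, and every Heegaard surface arises in this way. Edge slides change this surface only by isotopy. The least possible $t$ is the \emph{tunnel number}.

Throughout, $K\subset S^3$ is a nontrivial knot in $n$-bridge position, with $n\geq3$. Let $X$ be its exterior and let $T=\partial X$. The bridge sphere meets $X$ in a planar surface $S$. We call the components of $\partial S$ \emph{holes}, and number them $1,\dots,2n$ in their order around $T$. The surface $S$ divides $X$ into handlebodies $X^-$ and $X^+$, and $A^\pm=X^\pm\cap T$ consists of $n$ meridional annuli.

The vertices of the \emph{curve complex} of $S$ are the isotopy classes of simple closed curves which neither bound disks nor are boundary parallel. Edges join classes with disjoint representatives. Let $\D^\pm$ be the set of vertices which bound disks in $X^\pm$. The \emph{distance} $d$ of the bridge sphere is the distance between $\D^-$ and $\D^+$. It can be arbitrarily large:

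\begin{thm}[Johnson--Moriah \cite{JM}]\label{thm-jm}
Suppose a $2n$-plat, $n\geq3$, has $h-1$ rows of twist regions, each region containing at least three half twists. Then its bridge sphere has distance $\lceil h/(2n-4)\rceil$.
\end{thm}

Let $\pi\colon W\to\Delta$ be a Seifert fibration over a disk with $n+1$ cone points, of pairwise distinct orders. Form a closed manifold
\[
M=X\cup_T W
\]
by any gluing which takes the meridian of $K$ to a fiber. We arrange that the holes are fibers, so that they project to $2n$ \emph{marked points} on $\partial\Delta$.

\begin{dfn}
A \emph{diagram} is a noncrossing pairing of the $2n$ marked points, together with a bijection from its $n+1$ complementary regions to the cone points.
\end{dfn}

The noncrossing pairings are counted by a Catalan number, so there are
\[
\frac{1}{n+1}\binom{2n}{n}(n+1)!=\frac{(2n)!}{n!}
\]
diagrams. The dihedral group of the marked points has order $4n$ and acts on the diagrams. Let $G$ be the subgroup induced by homeomorphisms of $M$ which preserve $X$ and $S$.

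\begin{thm}\label{thm-main}
If $d\geq5$, then $M$ has at least $\dfrac{(2n)!}{4n\cdot n!}$ pairwise non-homeomorphic, strongly irreducible Heegaard surfaces of genus $n$. At least $(n-1)!/4$ of these homeomorphism classes have representatives with a single common stabilization of genus $n+1$.

If $d$ is sufficiently large in terms of $n$, then $M$ has Heegaard genus $n$, and the homeomorphism classes of its minimal genus Heegaard surfaces are in bijection with the $G$-orbits of diagrams.
\end{thm}

\begin{cor}\label{cor-exact}
For every $n\geq4$ there is an integral homology sphere of Heegaard genus $n$ with exactly $(2n)!/n!$ minimal genus Heegaard surfaces up to homeomorphism.
\end{cor}

\begin{thm}\label{thm-knots}
For every $k\geq1$ there is a knot in $S^3$ of tunnel number $4k-1$ with at least $(k-1)!/12$ minimal tunnel systems, no two of which are related by edge slides and homeomorphisms of the exterior.
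\end{thm}

\section{Constructing Heegaard splittings}

Both families come from one construction. Let $Y$ be an irreducible 3-manifold which has $T$ as an incompressible boundary component.

\begin{dfn}
A \emph{completion} of $S$ in $Y$ is a properly embedded surface $F\subset Y$ with $\partial F=\partial S$ such that:
\begin{enumerate}
\item $F$ is incompressible and $\partial$-incompressible;
\item $F$ divides $Y$ into two parts $Y^-$ and $Y^+$, possibly disconnected, with $Y^\pm\cap T=A^\pm$;
\item each component of $Y^\pm$ meets $T$, and is either a handlebody or a collar of a torus in $\partial Y\setminus T$.
\end{enumerate}
We write $\Sigma_F=S\cup F$ and $H^\pm=X^\pm\cup Y^\pm$.
\end{dfn}

To verify (1) it is enough to check that $F$ is incompressible and has no boundary parallel annulus component, since $\partial F$ lies on a torus. Note also that $X\cup Y$ is irreducible, and that $T$ is incompressible in it.

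\begin{lem}\label{lem-heegaard}
If $F$ is a completion, then $\Sigma_F$ is a Heegaard surface for $X\cup Y$ of genus $n-\chi(F)/2$.
\end{lem}
\begin{proof}
Choose $n-1$ disjoint compressing disks for $S$ in $X^\pm$ which separate the bridges from one another. They cut $X^\pm$ into collars of the $n$ annuli of $A^\pm$. Thus $H^\pm$ is obtained from a copy of $Y^\pm$ by attaching $n-1$ one-handles away from $\partial Y\setminus T$. It is connected, so it is a compression body. The genus follows from $\chi(S)=2-2n$.
\end{proof}

\begin{dfn}
A \emph{chord system} $c$ is a collection of $n$ disjoint arcs in $\Delta$ which join the marked points in pairs, avoid the cone points, and leave exactly one cone point in each complementary region. We write $\Sigma_c=S\cup\pi^{-1}(c)$.
\end{dfn}

A chord system determines a diagram, and every diagram comes from some chord system.

\begin{lem}\label{lem-chord}
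For every chord system $c$, the surface $\pi^{-1}(c)$ is a completion in $W$. Hence $\Sigma_c$ is a Heegaard surface of genus $n$ for $M$.
\end{lem}
\begin{proof}
The surface $\pi^{-1}(c)$ consists of $n$ vertical annuli, which are incompressible. None is boundary parallel, because each chord has a cone point on both sides. Give the regions signs so that adjacent regions have opposite signs. The signs alternate along $\partial\Delta$, so they can be chosen to agree with those of $A^\pm$. Each region meets $\partial\Delta$, and its preimage is a solid torus.
\end{proof}

\section{Recovering the bridge sphere}

In this section $F$ is any completion of $S$ in $Y$. We show that $S$ can be located in $\Sigma_F$ using only the compressing disks of $\Sigma_F$.

Let $\alpha$ be an essential arc in $S$, and take a regular neighborhood of the union of $\alpha$ with the holes it meets. A \emph{companion} of $\alpha$ is a boundary curve of this neighborhood which is a vertex of the curve complex. Since $S$ has at least six holes, a companion exists. If instead $\alpha$ is a vertex of the curve complex, it is its own companion.

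\begin{lem}\label{lem-companion}
If $\alpha$ and $\beta$ are disjoint, then each companion of $\alpha$ is within distance two of each companion of $\beta$.
\end{lem}
\begin{proof}
It suffices to find a vertex of the curve complex disjoint from both. If one of them is a closed curve, use that curve. Otherwise $\alpha\cup\beta$ cuts $S$ into $r$ regions, where $1\leq r\leq3$, and meets at most $5-r$ holes. At least $r+1$ holes are untouched, so two of them lie in the same region. Take a curve in that region surrounding these two holes.
\end{proof}

\begin{lem}\label{lem-outermost}
Let $D\subset H^\pm$ be a compressing disk for $\Sigma_F$ whose boundary meets $\partial S$ minimally. Then some component of $\partial D\cap S$ has a companion in $\D^\pm$.
\end{lem}
\begin{proof}
The annuli $A^\pm$ are incompressible, so we may isotope $D$, fixing its boundary, until $D\cap A^\pm$ has no closed components. Suppose that $D$ misses $A^\pm$. Then $D\subset X^\pm$, because $F$ is incompressible. The curve $\partial D$ is not parallel to a hole, because $T$ is incompressible. So $\partial D\in\D^\pm$.

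Otherwise an outermost arc $\beta$ of $D\cap A^\pm$ cuts off a disk $D_0\subset D$, with $\partial D_0=\alpha\cup\beta$. By minimality, $\alpha$ is an essential arc in $S$ or in $F$. Since $F$ is $\partial$-incompressible, $\alpha\subset S$ and $D_0\subset X^\pm$. Let $A$ be the annulus containing $\beta$.

If $\beta$ cuts a disk from $A$, add that disk to $D_0$ and push the result off $T$. If $\beta$ spans $A$, take the frontier in $X^\pm$ of a regular neighborhood of $D_0\cup A$. In either case we obtain a compressing disk for $S$ in $X^\pm$ whose boundary is a companion of $\alpha$.
\end{proof}

\begin{lem}\label{lem-disjoint}
Suppose $d\geq5$. Then $\Sigma_F$ is strongly irreducible. An essential simple closed curve $\gamma\subset\Sigma_F$ is isotopic into $F$ if and only if it is disjoint from some compressing disk in $H^-$ and from some compressing disk in $H^+$.
\end{lem}
\begin{proof}
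By Lemmas \ref{lem-companion} and \ref{lem-outermost}, disjoint compressing disks on opposite sides would give $d\leq2$. This proves the first statement.

A curve in $F$ misses the compressing disks for $S$ in both $X^-$ and $X^+$. Conversely, suppose that $\gamma$ misses compressing disks $D^\pm\subset H^\pm$. Put $\gamma$, $\partial D^-$, $\partial D^+$ and $\partial S$ in pairwise minimal position. If $\gamma$ is not isotopic into $F$, some component $\beta$ of $\gamma\cap S$ is an essential arc or a vertex of the curve complex. It is disjoint from both $\partial D^-\cap S$ and $\partial D^+\cap S$. By the same two lemmas, a companion of $\beta$ lies within distance two of both $\D^-$ and $\D^+$. Then $d\leq4$, a contradiction.
\end{proof}

\begin{thm}\label{thm-rigid}
Suppose $d\geq5$, and let $F$ and $F'$ be completions of $S$ in $Y$. A homeomorphism $\varphi$ of $X\cup Y$ taking $\Sigma_F$ to $\Sigma_{F'}$ can be isotoped so that
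\[
\varphi(X)=X,\qquad \varphi(S)=S,\qquad \varphi(F)=F'.
\]
\end{thm}
\begin{proof}
Give the two Heegaard surfaces hyperbolic metrics for which $\varphi$ is an isometry. Let $U\subset\Sigma_F$ and $U'\subset\Sigma_{F'}$ be the open subsurfaces with geodesic frontier which represent the interior of $S$. By Lemma \ref{lem-disjoint}, a simple closed geodesic misses $\varphi(U)$ if and only if it misses $U'$. In particular the frontier of each of these two connected sets misses the other, so they are equal or disjoint. They are not disjoint, since a simple closed geodesic inside $U'$ would then miss $\varphi(U)$. So after an isotopy $\varphi(S)=S$, and hence $\varphi(F)=F'$.

Let $E\subset X^-$ be the system of $n-1$ disks from Lemma \ref{lem-heegaard}. Then $X^-$ is a regular neighborhood of $S\cup E$ in $H^-$. The disks $\varphi(E)$ lie on one side of $\Sigma_{F'}$, say the side with sign $\epsilon$. Their boundaries lie in $S$, and $A^\epsilon$ is incompressible. So an isotopy fixing $\Sigma_{F'}$ moves them into $X^\epsilon$.

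Compressing $S$ along $\varphi(E)$ leaves $n$ annuli. Therefore these disks cut the bridge ball into $n$ balls, each containing one bridge. Each bridge is unknotted in its ball, since its exterior there is a piece of the handlebody $X^\epsilon$. Thus $X^\epsilon$ is a regular neighborhood of $S\cup\varphi(E)$, as is $\varphi(X^-)$. A further isotopy, fixing $\Sigma_{F'}$, makes the two coincide. The same argument applies to $X^+$ on the other side.
\end{proof}

\section{Minimal genus splittings of the closed manifolds}

We return to $M=X\cup W$.

\begin{lem}\label{lem-orbits}
Suppose $d\geq5$. Then $\Sigma_c$ and $\Sigma_{c'}$ are homeomorphic if and only if the diagrams of $c$ and $c'$ lie in the same $G$-orbit.
\end{lem}
\begin{proof}
Suppose that $\varphi(\Sigma_c)=\Sigma_{c'}$. By Theorem \ref{thm-rigid} we may assume that $\varphi$ preserves $X$ and $S$, so that it induces some $g\in G$. It takes the annuli over $c$ to those over $c'$, and the complementary solid tori to the complementary solid tori. A hole on the boundary of one of these solid tori winds around it a number of times equal to the order of the cone point. The orders are distinct, so $g$ takes the diagram of $c$ to that of $c'$.

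For the converse, first suppose that the diagrams are equal. Then some homeomorphism of $\Delta$ takes $c$ to $c'$ and is the identity on $\partial\Delta$ and near each cone point. Away from the cone points $W$ is a product. So this map lifts to a homeomorphism of $W$ fixing $T$, which extends by the identity over $X$.

In general, let $\psi$ be a homeomorphism of $M$ preserving $X$ and $S$ and inducing $g\in G$. Incompressible annuli in $W$ bounded by fibers are vertical, after an isotopy fixing their boundary. Hence $\psi(\Sigma_c)$ is isotopic to $\Sigma_{c''}$, where the diagram of $c''$ is the image under $g$ of the diagram of $c$. The previous paragraph finishes the proof.
\end{proof}

Next we show that there are no other minimal genus splittings. Let $\Sigma$ be a Heegaard surface containing $S$ as an essential subsurface. The boundaries of the compressing disks on one side of $\Sigma$, put in minimal position, meet $S$ in a set of vertices of the arc and curve complex of $S$. The distance between the sets coming from the two sides is the \emph{subsurface distance} $d_S(\Sigma)$. We need only the following qualitative form of the main theorem of \cite{JMM}.

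\begin{thm}[Johnson--Minsky--Moriah]\label{thm-jmm}
Let $\Sigma$ be a Heegaard surface of a closed 3-manifold, and let $S\subset\Sigma$ be a connected essential subsurface with at least six boundary components. If $d_S(\Sigma)$ is sufficiently large in terms of $g$, then every Heegaard surface of genus at most $g$ is isotopic to one which contains $S$.
\end{thm}

\begin{lem}\label{lem-all}
If $d$ is sufficiently large in terms of $n$, then every Heegaard surface $\Lambda$ for $M$ of genus at most $n$ is isotopic to some $\Sigma_c$.
\end{lem}
\begin{proof}
Fix a chord system $c_0$. By Lemma \ref{lem-outermost}, the arcs and curves cut from $S$ by compressing disks for $\Sigma_{c_0}$ in $H^\pm$ lie within distance two of $\D^\pm$ in the arc and curve complex. By Lemma \ref{lem-companion}, distances in the curve complex are at most twice those in the arc and curve complex. Hence $d_S(\Sigma_{c_0})\geq d/2-4$. By Theorem \ref{thm-jmm} we may assume that $S\subset\Lambda$, and that $\Lambda$ agrees with $\Sigma_{c_0}$ near $S$.

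Let $F$ be the closure of $\Lambda\setminus S$. It has no disk components, since $T$ is incompressible. Also $\chi(F)=\chi(\Lambda)-\chi(S)\geq0$. So $F$ consists of $n$ incompressible annuli.

Isotope $F$ in the complement of $S$ to remove its inessential circles of intersection with $T$. Any part of $F$ which still enters the interior of $X$ is an annulus in $X^\pm$ bounded by two meridians. Capping it off gives a sphere in the bridge ball which meets $K$ twice. This sphere cuts off an unknotted subarc of a bridge, so the annulus is parallel into $A^\pm$. Pushing such annuli out of $X$, we obtain $F\subset W$.

After a further isotopy $F=\pi^{-1}(c)$, where $c$ consists of $n$ disjoint arcs joining the marked points. Suppose that a complementary region contained two cone points. Its preimage would have a subgroup $\Z^2$ in its fundamental group which injects into $\pi_1(M)$. This is impossible, since the preimage lies in a handlebody bounded by $\Lambda$. There are $n+1$ regions and $n+1$ cone points, so $c$ is a chord system.
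\end{proof}

Lemmas \ref{lem-chord}, \ref{lem-disjoint}, \ref{lem-orbits} and \ref{lem-all} prove all of Theorem \ref{thm-main} except the statement about stabilization. To get an exact count we remove the symmetries.

\begin{lem}\label{lem-asym}
For $n\geq4$ there are $n$-bridge spheres of knots, with arbitrarily large distance, such that every homeomorphism of $(X,S)$ preserves each hole.
\end{lem}
\begin{proof}
Write $d_\gamma$ for the distance between projections to the annulus with core $\gamma$. We use two theorems of Masur and Minsky. First, the sets $\D^\pm$ are quasiconvex in the curve complex, with a constant depending only on $n$ (\cite{MM3}; see also \cite{MaSc}). Second, a geodesic whose vertices all cross $\gamma$ has uniformly bounded $d_\gamma$-diameter \cite{MM2}.

Start with a bridge sphere of very large distance. The pure mapping class group of $S$ has finitely many orbits of curves. So near the middle of a shortest path from $\D^-$ to $\D^+$ there is a curve $\gamma$ separating holes $1,2,4$ from the rest. We may assume that $\gamma$ is as far as we like from both sets. By the two theorems above, each of $\D^\pm$ has bounded $d_\gamma$-diameter.

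Let $\tau$ be the Dehn twist about $\gamma$, and reglue the two sides of the bridge sphere by $\tau^m$, with $m>0$ large. The result is again a knot, the holes keep their cyclic order, and the new disk sets are $\D^-$ and $\tau^m\D^+$. There is a constant $C$, independent of $m$, with
\begin{equation}\label{eq-twist}
d_\gamma(a,\tau^m b)\geq m-C\qquad\text{for all }a\in\D^-,\ b\in\D^+.
\end{equation}
So every geodesic between the new disk sets passes within distance one of $\gamma$, and the new bridge sphere still has large distance.

A homeomorphism of the new pair $(X,S)$ preserves or exchanges the two disk sets. It therefore takes $\gamma$ to a curve $\gamma'$ which crosses every curve in these sets and also satisfies \eqref{eq-twist}. Fix $a$ and $b$, and suppose $\gamma'\neq\gamma$. Recall that the annular distances between two fixed curves are bounded in terms of their intersection number. If $\gamma'$ crosses $\gamma$, then
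\[
d_{\gamma'}(a,\tau^m b)\leq d_{\gamma'}(a,\gamma)+d_{\tau^{-m}\gamma'}(\gamma,b)
\]
is bounded independently of $m$. If $\gamma'$ is disjoint from $\gamma$, then $\tau^m$ moves projections to $\gamma'$ a uniformly bounded amount, and $d_{\gamma'}(a,\tau^m b)$ is again bounded. For large $m$ both cases contradict \eqref{eq-twist}.

Thus the homeomorphism preserves $\gamma$. Since $2n\geq8$, it preserves the set of holes $\{1,2,4\}$. The gaps between these holes have distinct lengths, so the only dihedral symmetry preserving this set is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-exact}]
Take $K$ from Lemma \ref{lem-asym}, so that $G$ is trivial. Let $W$ be the exterior of a regular fiber in a Seifert fibered homology sphere with $n+1$ exceptional fibers. Their orders are pairwise coprime, and so are distinct. Glue the meridian of $K$ to the fiber, and the longitude of $K$ to the meridian of the removed solid torus. Then $M$ is a homology sphere, and Lemmas \ref{lem-orbits} and \ref{lem-all} give the count.
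\end{proof}

\section{Common stabilizations}

Call a chord system a \emph{star} if each chord cuts off a single negative interval of $\partial\Delta$. A star is described by disjoint arcs $\lambda_1,\dots,\lambda_n$ running from the negative intervals, in order, to $n$ of the cone points. The negative regions are regular neighborhoods of these arcs. Fix which $n$ cone points are used.

\begin{lem}\label{lem-stab}
There are $n!$ stars, one for each assignment of these cone points to the negative intervals, whose Heegaard surfaces have a single common stabilization of genus $n+1$.
\end{lem}
\begin{proof}
Stabilization is unique up to isotopy, and adjacent transpositions generate the symmetric group. So, given a star $c$, it suffices to exchange the cone points at the ends of $\lambda_j$ and $\lambda_{j+1}$ without changing the stabilized surface.

Choose a section of $\pi$ over the complement of the cone points, and use it to lift arcs. By the proof of Lemma \ref{lem-heegaard}, a spine of $H^-$ consists of a tree in $X^-$, the lifts of the $\lambda_i$, and $n$ exceptional fibers.

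Let $\delta\subset\Delta$ join the two cone points by running alongside $\lambda_j$, then $\partial\Delta$, then $\lambda_{j+1}$. Its lift meets $H^+$ in an arc parallel to a spanning arc of one annulus of $A^+$. A bridge disk in $X^+$ shows that this arc is parallel into $\Sigma_c$. So adding the lift of $\delta$ to the spine stabilizes $\Sigma_c$.

Let $c'$ be the image of $c$ under the half twist along $\delta$. This is a star with the two cone points exchanged, and adding the same lift of $\delta$ stabilizes $\Sigma_{c'}$.

Let $N$ be a regular neighborhood of the lift of $\delta$ together with the two exceptional fibers at its ends. Choose a thin disk neighborhood $\Delta_0$ of $\delta$, so that the section over it lies in $N$. Outside $\Delta_0$, the half twist is isotopic to the identity by an isotopy which rotates $\partial\Delta_0$. Lifted by the section, this isotopy slides the ends of the $j$th and $(j+1)$st arcs over $N$ and fixes the other arcs. Hence the two enlarged spines differ by edge slides and isotopy.
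\end{proof}

These $n!$ stars have distinct diagrams, so they meet at least $n!/4n$ orbits of $G$. With Lemma \ref{lem-orbits}, this concludes the proof of Theorem \ref{thm-main}.

\section{The tunnel systems}

To obtain knots in $S^3$ we replace the exceptional fibers by connected summands. Minimality will come from counting colorings.

For a knot $J$, let $\kappa(J)$ be the dimension of its space of Fox 3-colorings. This is one more than the dimension of the first homology of its double branched cover with coefficients in $\F_3$. In particular
\[
\kappa(J\# J')=\kappa(J)+\kappa(J')-1.
\]
A coloring is a crossed homomorphism from the knot group to $\F_3$, with meridians acting by $-1$, so it is determined by its values on a generating set. Therefore the Heegaard genus of the exterior of $J$ is at least $\kappa(J)$.

\begin{lem}\label{lem-plat}
For each $n\geq3$ there is a knot $K$ in $n$-bridge position with $d\geq5$ and $\kappa(K)=n$.
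\end{lem}
\begin{proof}
Use Theorem \ref{thm-jm} with $h$ large and even. With no twisting at all, this plat is the $n$-component unlink, whose colorings form a space of dimension $n$. Put three half twists in each region of the first row, and six in every other region. The first row joins the $n$ components into one. Adding three half twists to a region does not change the dimension of the space of colorings.
\end{proof}

\begin{lem}\label{lem-summands}
There are pairwise non-homeomorphic two-string tangles $t_1,t_2,\dots$ and knots $L_1,L_2,\dots$ such that:
\begin{enumerate}
\item the exterior of $t_i$ is a handlebody, in which the four-holed boundary sphere is incompressible;
\item $L_i$ is the union of two copies of $t_i$;
\item $\kappa(L_i)\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
Take an arc in a ball, tied in the $(2,q)$ torus knot, for odd $q\geq3$. As the second string take an unknotting tunnel of this knot, with its endpoints slid to the boundary of the ball. The exterior of this tangle is a handlebody. A compressing disk for the four-holed sphere would separate the two strings. It would then cut a nontrivial knot exterior from a handlebody, which is impossible. The knot types of the two strings are invariants of the tangle, so varying $q$ gives infinitely many homeomorphism types. Choose the $t_i$ among these.

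The double branched cover of each tangle has torus boundary. The kernel of the map from the first homology of this torus to that of the cover, with $\F_3$ coefficients, is a line. Glue two copies of $t_i$ so that the two lines agree, and so that the two tangles pair the four endpoints differently.

Such a gluing exists. Indeed, $SL_2(\Z)$ acts on the four-punctured sphere, viewed as a quotient of the torus. It acts transitively on the lines through $SL_2(\F_3)$, and transitively on the three pairings through $SL_2(\F_2)$. It also maps onto the product of these two groups.

The condition on the pairings makes the result a knot $L_i$. By the Mayer--Vietoris sequence, the condition on the lines gives its double branched cover nonzero first homology over $\F_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-knots}]
Put $n=3k$, take $K$ from Lemma \ref{lem-plat}, and let
\[
J=K\# L_1\#\cdots\# L_k.
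\]
Then $\kappa(J)\geq n+k=4k$, so the exterior of $J$ has Heegaard genus at least $4k$.

Let $P$ be a disk with $k+1$ smaller open disks removed, and call the inner boundary circles $b_0,\dots,b_k$. Form $Y$ from $P\times S^1$ by attaching the exterior of $L_i$ along $b_i\times S^1$ for $1\leq i\leq k$, with meridians glued to fibers. The exterior of $J$ is $X\cup_T Y$, where $T$ lies over the outer boundary of $P$, and its boundary torus is $b_0\times S^1$. The holes of $S$ give $6k$ marked points on the outer boundary. The four-holed sphere between the two tangles of $L_i$ gives four marked points on $b_i$.

Divide the outer marked points into $k$ blocks of six consecutive points. For a permutation $\sigma$ of $\{1,\dots,k\}$, choose disjoint arcs in $P$ as follows. In the $j$th block, join the middle four points to the four marked points on $b_{\sigma(j)}$. Then join the first and last points of the block by a chord which cuts off these four arcs and $b_{\sigma(j)}$, but no other inner circle. Let $F_\sigma$ be the union of the vertical annuli over all these arcs with the $k$ four-holed spheres.

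We check that $F_\sigma$ is a completion. Behind the $j$th chord the arcs cut $P$ into four disks, each of which meets $b_{\sigma(j)}$ in a single interval. The solid tori over these disks are therefore collars added to the tangle exteriors. So the two pieces of $Y$ behind this chord are copies of the exterior of $t_{\sigma(j)}$, and they have opposite signs. The one remaining piece is a collar of $b_0\times S^1$. By Lemma \ref{lem-summands}, $F_\sigma$ is incompressible in each piece. The annuli over the chords are not boundary parallel, because each chord has an inner circle on both sides.

Since $\chi(F_\sigma)=-2k$, Lemma \ref{lem-heegaard} shows that $\Sigma_{F_\sigma}$ is a Heegaard surface of genus $4k$. Thus $J$ has tunnel number $4k-1$, and each $\sigma$ gives a minimal tunnel system.

It remains to count. Label each of the $2n$ annuli of $T\setminus\partial S$ by the homeomorphism type of the pair $(Z,Z\cap T)$, where $Z$ is the adjacent piece of $Y$ cut along $F_\sigma$. For the annulus between the second and third points of the $j$th block, this pair is the exterior of $t_{\sigma(j)}$ with its two meridional annuli. It determines the tangle, so the labelling determines $\sigma$.

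If $\Sigma_{F_\sigma}$ and $\Sigma_{F_{\sigma'}}$ are homeomorphic, then by Theorem \ref{thm-rigid} their labellings differ by one of the $4n=12k$ dihedral symmetries. So each homeomorphism class arises from at most $12k$ permutations, and there are at least $k!/12k=(k-1)!/12$ classes.
\end{proof}

\end{document}
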